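\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rh}{\widehat{\mathbb{R}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Isothermic submanifolds by a single inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf Abstract:} {\small We give a short Euclidean proof of
Tojeiro's classification of the conformal immersions of Riemannian products
of dimension at least three with adapted second fundamental form. Once the
immersion is placed in a sphere, one inversion makes its conformal factor
depend on at most one factor of the product. The immersion divided by its
conformal factor then splits orthogonally, and all the cases of the
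classification are read off from this one splitting.}

\section{Introduction}

A surface in $\R^3$ is isothermic when it has conformal coordinates along its
curvature lines. Burstall \cite{bu} asked what should replace this notion in
higher dimensions. The answer proposed by Tojeiro \cite{to1} leads to the
following question.\vspace{1ex}

{\em Which conformal immersions $f\colon M_1\times\cdots\times M_k\to\R^N$ of
a Riemannian product have a second fundamental form that vanishes on pairs of
vectors tangent to distinct factors?}\vspace{1ex}

Moore \cite{mo} had shown that the isometric ones are extrinsic products. The
main theorem of \cite{to1} says that, in dimension at least three, each of
them comes from a product of isometric immersions into Euclidean space, into
a sphere, or into the conformally flat space $\Hy^m(-c)\times\Sf^{N-m}(c)$.
The precise statement is Theorem~\ref{thm:main} below. It contains
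Liouville's theorem on conformal maps. It was extended to warped products in
\cite{to2}, and it is an ingredient of the decomposition theorems of
Guimar\~aes and Mendon\c{c}a \cite{gm} and of Chion and Tojeiro \cite{ct}.
See \cite{dt} for a general account of the subject.

The proof in \cite{to1}, which is credited there to the referee, lifts $f$
to the light cone of Minkowski space, computes the second fundamental form of
the lift, and carries out Moore's argument in the Lorentz metric. The
subspaces spanned by the factors may then be degenerate. This leads to three
separate constructions, the degenerate one requiring an auxiliary null line
and a new decomposition of the space, and each must be translated back from
the light cone. We know of no earlier proof that avoids this route.

Our proof normalizes the immersion before splitting it. Move $f$ conformally
to a map $h$ into the unit sphere, and let $\rho$ be the reciprocal of its
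conformal factor. For vectors $X,Y$ tangent to distinct factors, the map
$G=\rho h$ satisfies $\<XG,YG\>=(X\rho)(Y\rho)$. The right-hand side is the
only obstacle to splitting $G$ in Euclidean space, and it disappears if
$\rho$ depends on just one factor. Now an inversion replaces $\rho$ by a
multiple of $\rho-\<G,a\>$, with $a$ in the closed unit ball, so finding the
right inversion is a linear problem. Its solution, Lemma~\ref{le:center}, is
the new step. It removes the Lorentzian decompositions, including the
degenerate one, and no second fundamental form has to be computed.

The other ingredients are known, and we include their proofs. The use of
third derivatives in Lemma~\ref{le:sep} is Nevanlinna's device for proving
Liouville's theorem \cite{ne}; Lemma~6 of \cite{to1} is its light cone
version. The orthogonal splitting is Moore's argument, and the hyperbolic
factor is recognized by separating variables, as in \cite{to1}.

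Sections 2 and 3 fix notation and recall elementary facts on conformal
metrics and inversions. Section 4 contains the theorem and its proof.

\section{Preliminaries}

Throughout, $M^n=M_1\times\cdots\times M_k$ is a Riemannian product of
$k\geq2$ connected manifolds of positive dimension, with points
$p=(p_1,\ldots,p_k)$, and all maps are smooth. A vector $X\in T_{p_i}M_i$ is
regarded as tangent to $M$ at every point whose $i$th coordinate is $p_i$.
Thus any two vectors tangent to distinct factors can be placed at a common
point of $M$. We write $Xu$ for $du(X)$.

The {\em weight\/} of a conformal immersion $h$ is the reciprocal $\rho>0$ of
its conformal factor, so that $\rho^2\<Xh,Yh\>=\<X,Y\>$. A conformal
immersion of $M$ is {\em adapted\/} if its second fundamental form satisfies
$\alpha(X,Y)=0$ whenever $X$ and $Y$ are tangent to distinct factors.

On any manifold, the Levi-Civita connections $\nabla$ of a metric
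$\<\,,\,\>$ and $\tilde\nabla$ of $\rho^{-2}\<\,,\,\>$ satisfy
\begin{equation}\label{eq:conn}
\tilde\nabla_XY=\nabla_XY-\rho^{-1}\big((X\rho)Y+(Y\rho)X\big)
\qquad\mbox{for }X\perp Y.
\end{equation}
Applied to the ambient space, this shows that a conformal change of metric
does not alter $\alpha(X,Y)$ for $X\perp Y$. Hence conformal maps of the
ambient space take adapted immersions to adapted immersions.

\section{M\"obius geometry in the sphere}

We regard $\R^N$ as a coordinate hyperplane of $\R^{N+1}$ and put
$\Rh^N=\R^N\cup\{\infty\}$. Let
$\Sf^N(c)=\{x\in\R^{N+1}:|x|^2=1/c\}$ and $\Sf^N=\Sf^N(1)$. The inversion in
the unit sphere centered at $b$ is
$$I_b(x)=b+\frac{x-b}{|x-b|^2},$$
and its weight is $|x-b|^2$. We let $I_\infty$ be the identity. Every
M\"obius transformation $T$ of $\Rh^{N+1}$ can be written as $I_b\circ S$,
with $b=T(\infty)$ and $S$ a similarity, and hence also as $S'\circ I_{b'}$
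(see \cite[Chapter 3]{be}). A similarity is an orthogonal map followed by a
{\em homothety\/} $x\mapsto\lambda x+u$, $\lambda>0$.

On the unit sphere the weight of an inversion is an affine function:
\begin{equation}\label{eq:affine}
|x-b|^2=(1+|b|^2)\big(1-\<x,a\>\big)\quad\mbox{for }x\in\Sf^N,
\qquad a=\frac{2b}{1+|b|^2}.
\end{equation}
As $b$ ranges over $\R^{N+1}$, the point $a$ ranges over the closed unit
ball. The image $I_b(\Sf^N)$ is a sphere if $|a|<1$, and a hyperplane if
$|a|=1$.

For $1\leq m\leq N-1$ and $c>0$, let $\Hy^m(-c)$ be the hyperboloid
$\{(t,x)\in\R\times\R^m: t^2-|x|^2=1/c,\ t>0\}$ with the metric
$|dx|^2-dt^2$. Define
$$\theta\colon\Hy^m(-c)\times\Sf^{N-m}(c)\to\Sf^N,\qquad
\theta((t,x),y)=(x,y)/t.$$
This is a diffeomorphism onto $\Sf^N\setminus\Sf^{m-1}$, with inverse
$(\xi,\eta)\mapsto((1,\xi),\eta)/(\sqrt c\,|\eta|)$. Differentiating
$(x,y)=t\theta$ gives $|dx|^2+|dy|^2=dt^2+t^2|d\theta|^2$, so $\theta$ is
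conformal with weight $t$. By $\Theta$ we denote any of the conformal
diffeomorphisms $T\circ\theta$, where $T$ is a M\"obius transformation with
$T(\Sf^N)=\Rh^N$. These are the maps called $\Theta$ in \cite{to1}.

\section{Conformal immersions of Riemannian products}

An {\em extrinsic product\/} is a map $g(p)=\sum_i g_i(p_i)+v$ of a
Riemannian product (possibly with one factor), where the $g_i$ are isometric
immersions of the factors into mutually orthogonal subspaces of a Euclidean
space, and $v$ is a constant vector orthogonal to these subspaces. If $|g|$
is constant then so is each $|g_i|$, because $|g|^2=\sum_i|g_i(p_i)|^2+|v|^2$.
So an extrinsic product into $\Sf^N(c)$ is a product of isometric immersions
into spheres, followed by the standard embedding of the product of those
spheres. Put $\Q_0^N=\R^N$, and $\Q^N_c=\Sf^N(c)$ for $c>0$.

\begin{theorem}[{\cite[Theorem 5]{to1}}]\label{thm:main}
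Let $f\colon M^n=M_1\times\cdots\times M_k\to\R^N$, $n\geq3$, be an adapted
conformal immersion. Then $f$ has one of the following forms.
\begin{itemize}
\item[{\em (i)}] $f={\cal P}\circ H\circ g$, where $g\colon M\to\Q^N_c$,
$c\geq0$, is an extrinsic product and $H$ is a homothety. If $c>0$, then
${\cal P}$ is a stereographic projection onto $\R^N$ of the sphere
$H(\Q^N_c)$, which has radius one. If $c=0$, then ${\cal P}=I_b$ with
$b\in\Rh^N$.
\item[{\em (ii)}] For exactly one index $j$,
$$f(p)=\Theta\big(f_j(p_j),\,g((p_i)_{i\neq j})\big),$$
where $f_j\colon M_j\to\Hy^m(-c)$ is an isometric immersion,
$g\colon\prod_{i\neq j}M_i\to\Sf^{N-m}(c)$ is an extrinsic product, and
$\Theta$ is as in Section $3$.
\end{itemize}
\end{theorem}

\noindent{\it Proof.} We begin by separating the variables.

\begin{lemma}\label{le:sep}
Let $h\colon M\to\R^{N+1}$ be an adapted conformal immersion with weight
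$\rho$, and let $G=\rho h$. For $X\in T_{p_i}M_i$, each of $X\rho$ and $XG$
has the same value at all points of $M$ with $i$th coordinate $p_i$.
\end{lemma}

\begin{proof}
In a product chart, let $X,Y$ be coordinate fields of distinct factors. Then
$\nabla_XY=0$ and $\alpha(X,Y)=0$. The Gauss formula and (\ref{eq:conn}) give
$\rho\,XYh=-(X\rho)Yh-(Y\rho)Xh$, that is,
\begin{equation}\label{eq:mixed}
XYG=(XY\rho)\,h.
\end{equation}
Since $n\geq3$, there is a third coordinate field $Z$. Exchanging $X$ and $Y$
if necessary, we may assume that $Z$ and $Y$ belong to distinct factors, so
that also $ZYG=(ZY\rho)h$. Differentiate this along $X$ and (\ref{eq:mixed})
along $Z$, and compare:
$$(XY\rho)\,Zh=(ZY\rho)\,Xh.$$
As $Zh$ and $Xh$ are linearly independent, $XY\rho=0$, and then $XYG=0$. The
lemma follows because the factors are connected.
\end{proof}

If moreover $h$ takes values in $\Sf^N$, then $XG=(X\rho)h+\rho Xh$ and
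$h\perp Xh$. Hence, for any $X,Y\in T_pM$,
\begin{equation}\label{eq:metric}
\<XG,YG\>=\<X,Y\>+(X\rho)(Y\rho).
\end{equation}

Let $h\colon M\to\Sf^N$ be the composition of $f$ with a M\"obius
transformation taking $\Rh^N$ to $\Sf^N$. By (\ref{eq:affine}), the weight of
$I_b\circ h$ is a positive multiple of
$$\rho_a=\rho-\<G,a\>.$$
The next lemma chooses the center of inversion.

\begin{lemma}\label{le:center}
One of the following alternatives holds.
\begin{itemize}
\item[{\em (a)}] Some $\rho_a$ with $|a|\leq1$ is constant.
\item[{\em (b)}] There is an index $j$ such that some $\rho_a$ with $|a|<1$
depends only on $p_j$, and no $\rho_a$ with $|a|\leq1$ is independent of
$p_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W_i\subset\R^{N+1}\times\R$ be the span of the pairs $(XG,X\rho)$ with
$X\in TM_i$. Then $\rho_a$ is independent of $p_i$ if and only if
$s=\<w,a\>$ for all $(w,s)\in W_i$. By Lemma~\ref{le:sep} and
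(\ref{eq:metric}),
\begin{equation}\label{eq:pairs}
\<w,w'\>=ss'\qquad\mbox{for }(w,s)\in W_i,\ (w',s')\in W_l,\ i\neq l.
\end{equation}

Suppose that some $W_j$ contains a pair $(w,s)$ with $|w|<|s|$. By
(\ref{eq:pairs}), the choice $a=w/s$ makes $\rho_a$ independent of every
$p_i$ with $i\neq j$. Also, $s=\<w,a\>$ is impossible when $|a|\leq1$. This
is (b).

Otherwise $|s|\leq|w|$ on each $W_i$. The same inequality then holds on
$W_1+\cdots+W_k$, since (\ref{eq:pairs}) gives
$|\sum w_i|^2-(\sum s_i)^2=\sum(|w_i|^2-s_i^2)$. So this sum is the graph of
a linear functional $w\mapsto s$ of norm at most one on a subspace of
$\R^{N+1}$. Writing the functional as $\<w,a\>$ with $|a|\leq1$ gives (a).
\end{proof}

Take $a$ from the lemma and a corresponding center $b$. Then $b\notin h(M)$.
This is clear if $|a|<1$; if $|a|=1$, then $\rho|h-b|^2$ is a constant, which
is nonzero because $h$ is not constant. Replace $h$ by $I_b\circ h$, followed
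by a similarity taking $I_b(\Sf^N)$ to $\Rh^N$ or to $\Sf^N$. Let $\rho$ and
$G=\rho h$ now refer to the new $h$. We have $f=T\circ h$ for a M\"obius
transformation $T$, and either
\begin{itemize}
\item $h(M)\subset\R^N$, $T(\Rh^N)=\Rh^N$ and $\rho$ is constant, or
\item $h(M)\subset\Sf^N$, $T(\Sf^N)=\Rh^N$ and $\rho$ depends on at most one
factor.
\end{itemize}

In both situations $XG\perp YG$ for $X,Y$ tangent to distinct factors: in the
first because $G$ is isometric, and in the second by (\ref{eq:metric}). By
Lemma~\ref{le:sep}, the subspaces $V_i=\mbox{span}\{XG:X\in TM_i\}$ are
therefore mutually orthogonal. So the component $G_i$ of $G$ in $V_i$ depends
only on $p_i$, and the component $v$ orthogonal to all the $V_i$ is constant:
\begin{equation}\label{eq:split}
\rho h=G=G_1(p_1)+\cdots+G_k(p_k)+v.
\end{equation}
It remains to read the statement off from (\ref{eq:split}).

In case (a) the weight $\rho$ is constant, so $G$ is an extrinsic product
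into $\Q^N_c$, with $c=0$ or $c=\rho^{-2}$. Write the map
$x\mapsto T(x/\rho)$ as $I_q\circ H\circ A$, with $q=T(\infty)$, $H$ a
homothety and $A$ orthogonal. Then $f=I_q\circ H\circ g$ for the extrinsic
product $g=A\circ G$. If $c=0$, then $q\in\Rh^N$, so $I_q$, $H$ and $A$
preserve $\Rh^N$. If $c>0$, then $I_q$ takes the sphere $H(\Q^N_c)$ to
$\Rh^N$, and so acts on it as stereographic projection from $q$. Rescaling
this sphere about $q$ to radius one does not change the projected points.
This proves (i).

In case (b) put $g=G-G_j$. Since $|h|=1$, equation (\ref{eq:split}) gives
$$\rho^2-|G_j|^2=|g|^2.$$
The left side depends only on $p_j$. The right side is independent of $p_j$
and is not identically zero. Hence both equal a constant $1/c>0$. Identify
$V_j$ with $\R^m$ and $V_j^\perp$ with $\R^{N-m+1}$, absorbing an orthogonal
map into $T$. By (\ref{eq:metric}), $f_j=(\rho,G_j)$ is an isometric
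immersion of $M_j$ into $\Hy^m(-c)$, and $g$ is an extrinsic product into
$\Sf^{N-m}(c)$. Finally $h=(G_j,g)/\rho=\theta(f_j,g)$, so
$f=\Theta(f_j,g)$ with $\Theta=T\circ\theta$.

If $f$ also has such a representation with index $l$, then, since $\theta$
has weight $t$, some M\"obius image of $f$ has a weight depending only on
$p_l$. Every M\"obius transformation has the form $S'\circ I_{b'}$, so this
weight is a multiple of one of the functions $\rho_a$, $|a|\leq1$, of
Lemma~\ref{le:center}. Thus $l=j$ by (b), which proves (ii).\qed

\begin{remarks}
(1) The convention $I_\infty=\mbox{id}$ is not spelled out in \cite{to1}, but
it is needed there too, as the identity map of $\R\times\R^2$ shows.
Likewise, both here and there, $\Theta$ may send one point outside the image
of $f_j\times g$ to $\infty$.\vspace{1ex}

\noindent (2) In the language of \cite{to1}, the pair $(G,\rho)$ is the light
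cone lift of $h$, and (\ref{eq:pairs}) is the Lorentz orthogonality of the
$W_i$ given by Lemma~7 of that paper. The proof there goes on to decompose
Minkowski space along these subspaces, which is why their degeneracy matters.
Here they serve only to produce the point $a$. Degeneracy merely means that
equality is attained in $|s|\leq|w|$, and this does not affect the
argument.\vspace{1ex}

\noindent (3) The hypothesis $n\geq3$ was used only to obtain $XY\rho=0$ in
Lemma~\ref{le:sep}. This condition is M\"obius invariant, because
(\ref{eq:mixed}) and $Xh\perp Yh$ give
$XY(\rho|h-b|^2)=(XY\rho)|h-b|^2$. Hence the proof also applies to adapted
surfaces with $XY\rho=0$, which are the ones that arise in the extension of
Bonnet's theorem in \cite[Corollary 9]{to1}.
\end{remarks}

\begin{thebibliography}{GMM}

\bibitem[{\bf Be}]{be} BEARDON, A. F.: {\em The Geometry of Discrete
Groups\/}, Graduate Texts in Mathematics 91, Springer, New York, 1983.

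\bibitem[{\bf Bu}]{bu} BURSTALL, F.: Isothermic surfaces: conformal geometry,
Clifford algebras and integrable systems. arXiv:math/0003096.

\bibitem[{\bf CT}]{ct} CHION, S.; TOJEIRO, R.: Ribaucour partial tubes and
hypersurfaces of Enneper type. arXiv:2105.13842.

\bibitem[{\bf DT}]{dt} DAJCZER, M.; TOJEIRO, R.: {\em Submanifold Theory:
Beyond an Introduction\/}, Universitext, Springer, New York, 2019.

\bibitem[{\bf GM}]{gm} GUIMAR\~AES, F.; MENDON\c{C}A, B.: Conformal immersion
of Riemannian products in low codimension. arXiv:1811.05570.

\bibitem[{\bf Mo}]{mo} MOORE, J. D.: Isometric immersions of Riemannian
products, {\it J. Diff. Geom.\/} {\bf 5} (1971), 159--168.

\bibitem[{\bf Ne}]{ne} NEVANLINNA, R.: On differentiable mappings. In
{\em Analytic Functions\/}, Princeton Univ. Press, 1960, 3--9.

\bibitem[{\bf To$_1$}]{to1} TOJEIRO, R.: Isothermic submanifolds of Euclidean
space, {\it J. Reine Angew. Math.\/} {\bf 598} (2006), 1--24.
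arXiv:math/0401020.

\bibitem[{\bf To$_2$}]{to2} TOJEIRO, R.: Conformal immersions of warped
products, {\it Geom. Dedicata\/} {\bf 128} (2007), 17--31.

\end{thebibliography}
\end{document}
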